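\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pack}{\mathrm{Pack}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\leak}{\mathrm{leak}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Linear error bounds and Gallager exponents for sending private
classical information over a quantum MAC}
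\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove one-shot inner bounds for private classical communication over a
quantum multiple access channel with any number of senders. The decoding
error is linear in the smoothing parameter of the hypothesis testing
information, whereas earlier bounds lose a square root. This determines the
one-shot private capacity region up to constant factors in the error and the
leakage, and additive logarithmic terms. Over many channel uses, the leakage
decays with a sandwiched R\'enyi exponent and the error decays with the
quantum analogue of Gallager's multiple access exponent. To our knowledge both
error bounds are new even without an eavesdropper. The main tool is a union
bound for simultaneous decoding, proved by splitting the Gram matrix of the
code according to error patterns.
\end{abstract}

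\section{Introduction}

A private code has to deliver a message to its intended receiver while
revealing almost nothing to an eavesdropper, Eve. Wyner \cite{Wyn} and
Csisz\'ar and K\"orner \cite{CK} found the best rate for one sender and a
classical channel. Devetak \cite{Dev} and Cai, Winter and Yeung \cite{CWY}
treated quantum channels, and one-shot versions of their theorem appear in
\cite{RSW,Wil17,CG}.

In a multiple access channel (MAC), $k$ independent senders with inputs
$X_1,\dots,X_k$ address one receiver, Charlie. Write $C$ and $E$ for the
outputs of Charlie and Eve. For two senders and many uses of a classical
channel, the rates
\begin{equation}\label{eq:pentagon}
\begin{aligned}
R_1&<I(X_1:CX_2)-I(X_1:E),\\
R_2&<I(X_2:CX_1)-I(X_2:E),\\
R_1+R_2&<I(X_1X_2:C)-I(X_1X_2:E)
\end{aligned}
\end{equation}
are achievable \cite{CKV}. Chakraborty, Nema and Sen \cite{CNS} proved a
one-shot inner bound for the two sender quantum MAC which tends to
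\eqref{eq:pentagon} in the iid limit; see also Chou \cite{Chou} for the
asymptotic problem. Their bound involves the smooth quantities $I_H^\epsilon$
and $I_{\max}^{\delta}$. It uses rate splitting, and it guarantees error
$49\sqrt\epsilon$ and leakage $40\delta^{1/8}$. Sen \cite{Sen24} later removed
the rate splitting by proving a fully smooth multipartite covering lemma.

Both results rely on Sen's simultaneous decoder \cite{Sen21}, and both inherit
its square root. To guarantee error $\epsilon$ one has to evaluate $I_H$ at a
parameter of order $\epsilon^2$, although the converse involves
$I_H^{\epsilon}$. Over many channel uses this halves the error exponent. There
is no such loss for a classical MAC. There a union bound gives one term for
each set $S$ of wrongly decoded senders, and each term obeys Gallager's bound
\cite{SW,Gal}.

In this work we show that the same holds for quantum outputs. Suppose that
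sender $i$ draws $N_i$ independent codewords, and put $N_S=\prod_{i\in S}N_i$.
We prove that the expected decoding error is at most
\begin{equation}\label{eq:intro}
\sum_{\emptyset\ne S\subseteq[k]}2^{|S|+1}\min\Big\{
N_S^{\,s}\,\E_{x_{S^c}}\Tr\Big[\Big(\E_{x_S}(\rho_x^C)^{\frac1{1+s}}\Big)^{1+s}\Big],\ \
\epsilon+N_S\,2^{-I_H^\epsilon(X_S:CX_{S^c})}\Big\},
\end{equation}
where $s\in(0,1]$ and $\epsilon\in[0,1]$ may be chosen separately for each
$S$. We prove a bound of the same shape for the leakage. For two senders, the
resulting private codes need only the full smooth constraints, without rate
splitting. They have error at most $96\epsilon$ and trace norm leakage at most
$28\delta$. A converse shows that, for every $k$, the region is optimal up to
constant factors in $\epsilon$ and $\delta$ and additive logarithmic terms.
The first entry of the minimum in \eqref{eq:intro} gives Gallager's exponent.

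The proof has three steps. First, the decoding error is at most the squared
Bures distance between the Gram matrix of the code and its block diagonal
part. Second, this distance is the value of a linear functional, given by a
\emph{witness} operator of norm at most one whose weighted second moment is at
most the distance itself. Third, we split the witness according to the error
patterns $S$ and average each piece over the codebook. The second moments of
the pieces add up, so each piece can be estimated separately, with its own
test or its own R\'enyi parameter. The last two steps also control the
leakage. We use neither tilting nor simultaneous smoothing, which has recently
been shown to fail in general \cite{Col}.

\section{Preliminaries}

Hilbert spaces are finite dimensional, alphabets are finite and logarithms are
to base two. Negative powers are taken on the support. We write $\norm{\cdot}$
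for the operator norm, $\norm{\cdot}_p$ for the Schatten norms, and $H_+$ for
the positive part of a Hermitian operator $H$. For $G,D\ge0$, the fidelity and
the squared Bures distance are
\[
F(G,D)=\big\lVert\sqrt G\sqrt D\big\rVert_1,\qquad
b(G,D)=\Tr G+\Tr D-2F(G,D).
\]
The purified distance from a state $\rho$ to a possibly subnormalised state
$\rho'$ is $P(\rho,\rho')=\sqrt{1-F(\rho,\rho')^2}$. On states, $P$ is a metric
that does not increase under partial trace, and
$\frac14\norm{\rho-\rho'}_1^2\le P(\rho,\rho')^2\le b(\rho,\rho')$.

\begin{definition}
Let $\rho=\rho^{AB}$ be a state and let $\sigma=\rho^A\otimes\rho^B$. For
$\epsilon\in[0,1]$, $\delta\in[0,1)$ and $s,\gamma>0$, put
\begin{align*}
I_H^\epsilon(A:B)&=-\log\min\{\Tr[T\sigma]:0\le T\le\one,\ \Tr[T\rho]\ge1-\epsilon\},\\
I_{\max}^\delta(A:B)&=\min\{\lambda:\rho'\le2^\lambda\sigma
   \text{ for some $\rho'$ with }P(\rho,\rho')\le\delta\},\\
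\tilde I_{1+s}(A:B)&=\tfrac1s\log\Tr\Big[\big(\sigma^{-\frac{s}{2(1+s)}}\rho\,
   \sigma^{-\frac{s}{2(1+s)}}\big)^{1+s}\Big],\\
h_\gamma(A:B)&=\Tr(\rho-\gamma\sigma)_+ .
\end{align*}
\end{definition}

The sandwiched R\'enyi information $\tilde I_{1+s}$ is additive on tensor
products and tends to $I(A:B)$ as $s\to0$ \cite{MDSFT}. Besides Uhlmann's
theorem and H\"older's inequality, we need two standard facts.

\begin{fact}[Fuchs and Caves \cite{FC}; see \cite{Wat}]\label{fact:FC}
For all $G,D\ge0$ there is a POVM $\{\Pi_j\}$ such that
$F(G,D)=\sum_j\sqrt{\Tr[\Pi_jG]\Tr[\Pi_jD]}$.
\end{fact}

\begin{fact}[Araki--Lieb--Thirring \cite{Ara}]\label{fact:ALT}
For $A,B\ge0$ and $q\ge1$, we have $\Tr[(BAB)^q]\le\Tr[B^qA^qB^q]$.
\end{fact}

\section{Our results}

Let $\mathfrak C:A_1\cdots A_k\to CE$ be a quantum channel. An
$(M_1,\dots,M_k)$ \emph{code} assigns a state on $A_i$ to each message
$m_i\in[M_i]$ of sender $i$, and gives Charlie a POVM indexed by the tuples
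$m=(m_1,\dots,m_k)$. Let $\omega^{\mathsf MCE}$ be the joint state of a
uniformly random message tuple and the channel output. We measure the quality
of the code as follows.
\begin{enumerate}
\item \textbf{Correctness.} The error $\err$ is the probability that Charlie's
outcome differs from $m$.
\item \textbf{Secrecy.} The leakage in purified distance and in trace norm is
\[
\leak_P=\min_{\tau}P(\omega^{\mathsf ME},\omega^{\mathsf M}\otimes\tau^E),\qquad
\leak_1=\min_{\tau}\norm{\omega^{\mathsf ME}-\omega^{\mathsf M}\otimes\tau^E}_1,
\]
where $\tau$ ranges over states. Note that $\leak_1\le2\,\leak_P$.
\end{enumerate}
Thus secrecy concerns the whole message tuple, and both criteria are averages
over the messages.

Choose for each sender a distribution $p_i$ with full support on an alphabet
$\mathcal X_i$, and input states $\alpha_{i,x_i}$ on $A_i$. These define the
\emph{control state}
\begin{equation}\label{eq:control}
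\rho^{X_1\cdots X_kCE}=\sum_xp(x)\ket x\bra x\otimes\rho_x^{CE},\qquad
p(x)=\prod_ip_i(x_i),\qquad
\rho_x^{CE}=\mathfrak C\Big(\bigotimes_i\alpha_{i,x_i}\Big).
\end{equation}
Unless stated otherwise, $S$ ranges over the nonempty subsets of $[k]$. We
write $x_S=(x_i)_{i\in S}$, and $\rho_{x_S}$ for the average of $\rho_x$ over
the other coordinates. Sizes multiply and rates add, so that
$M_S=\prod_{i\in S}M_i$ and $R_S=\sum_{i\in S}R_i$. We put
$\kappa=\sum_S2^{|S|}=3^k-1$. The Gallager function of the set $S$ is
\[
\Phi_S(s)=-\log\sum_{x_{S^c}}p(x_{S^c})
\Tr\Big[\Big(\sum_{x_S}p(x_S)\,(\rho_x^C)^{\frac1{1+s}}\Big)^{1+s}\Big].
\]

\subsection{Previous Work}

We use the usual wiretap code. Sender $i$ draws $M_iL_i$ independent symbols
from $p_i$ and arranges them in $M_i$ blocks of size $L_i$. She sends a message
by picking a uniformly random symbol from its block. The analysis needs a
packing lemma for Charlie and a covering lemma for Eve.

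\medskip\noindent\textbf{Correctness.}
For one sender, both estimates in \eqref{eq:intro} are known. A short proof of
the hypothesis testing bound is given by Cheng \cite{Che}. The Gallager bound
was conjectured by Burnashev and Holevo \cite{BH}. Renes \cite{Ren} and Li and
Yang \cite{LY} obtained its optimised exponent, and Cheng and Liu \cite{CL25}
proved the one-shot inequality.

For two senders, Sen's theorem \cite{Sen21}, in the form used in \cite{CNS},
guarantees error $49\sqrt\epsilon$ when
\begin{equation}\label{eq:sen}
\log N_S\le I_H^\epsilon(X_S:CX_{S^c})+\log\epsilon-1\qquad\text{for all }S.
\end{equation}
The square root comes from \emph{tilting}: the output states are perturbed,
and a smaller perturbation puts a larger coefficient on $\epsilon$. Wilde
\cite{Wil26} has recently simplified this method and sharpened its constants
for all $k$. His bound also contains a perturbation term. Hayashi and Cai
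\cite{HC} obtained a positive error exponent for two senders, and Kubo and
Nagaoka \cite{KN} gave information spectrum formulas for the capacity region.
Cheng and Liu \cite{CL26} bounded the error of discriminating many states by a
sum over \emph{pairs} of states. Already for classical channels, pairwise
bounds yield only the case $s=1$ of Gallager's bound.

\medskip\noindent\textbf{Secrecy.}
Berta, Cheng and Gao \cite{BCG} and Colomer and Winter \cite{CW} showed that a
decomposition into mean zero terms avoids simultaneous smoothing in covering
and decoupling problems. This gives multipartite covering lemmas in trace
norm, in R\'enyi form \cite{BCG} and in smooth form \cite{Sen24}. The
application in \cite{Sen24} is the closest earlier result on private
communication over a quantum MAC.

\subsection{Our Contribution}

\subsubsection{A Distributed Covering Lemma}

Define
\begin{align*}
\Cov_S(L)&=\min\Big\{\inf_{0<s\le1}L^{-s}2^{s\tilde I_{1+s}(X_S:E)},\
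   \inf_{\gamma>0}\big(h_\gamma(X_S:E)+\gamma/L\big)\Big\},\\
\Cov'_S(L)&=\inf_{\gamma>0}\big(h_\gamma(X_S:E)+\sqrt{\gamma/L}\,\big).
\end{align*}

\begin{lemma}\label{lem:cover}
Let $X_i(l_i)\sim p_i$ be independent, for $i\in[k]$ and $l_i\in[L_i]$. Put
$X(l)=(X_1(l_1),\dots,X_k(l_k))$, $L=\prod_iL_i$ and
$\hat\rho=\frac1L\sum_l\rho^E_{X(l)}$. Then
\[
\E\,b(\hat\rho,\rho^E)\le2\sum_S2^{|S|}\Cov_S(L_S),\qquad
\E\norm{\hat\rho-\rho^E}_1\le\sum_S2^{|S|}\Cov'_S(L_S).
\]
\end{lemma}

The proof borrows the mean zero decomposition of \cite{BCG,CW,Sen24}, which
goes back to Hoeffding \cite{Hoe}. We apply it to a witness instead of the
states, and this lets us treat the squared Bures distance. The trace norm
bound is a variant of the smooth lemma of \cite{Sen24}. Indeed,
$h_\gamma(X_S:E)\le\delta$ whenever some
$\rho'\le\gamma\,\rho^{X_S}\otimes\rho^E$ satisfies
$\lVert\rho'-\rho^{X_SE}\rVert_1\le\delta$.

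\subsubsection{Simultaneous Decoding}

A natural way to decode is to test each codeword against the sum of its
competitors. This does not lead directly to a union bound. Testing a quantum
state against several alternatives together can be exponentially harder than
testing it against each of them \cite{MSW}. We therefore never combine the
tests for different sets $S$. Define
\[
\Pack_S(N)=\min\Big\{\inf_{0<s\le1}N^s2^{-\Phi_S(s)},\
\inf_{0\le\epsilon\le1}\big(\epsilon+N2^{-I_H^\epsilon(X_S:CX_{S^c})}\big)\Big\}.
\]
The following union bound is our main technical result.

\begin{theorem}\label{thm:pack}
Let $X_i(m_i)\sim p_i$ be independent, for $i\in[k]$ and $m_i\in[N_i]$. Put
$N=\prod_iN_i$ and
\[
\rho_m=\rho^C_{X(m)},\qquad \Gamma=\Big(\sum_m\rho_m^2\Big)^{1/2},\qquad
\Lambda_m=\Gamma^{-1}\rho_m^2\,\Gamma^{-1}.
\]
Then $\sum_m\Lambda_m\le\one$, and
\[
\boxed{\ \E\,\frac1N\sum_m\Tr[\rho_m(\one-\Lambda_m)]\le
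2\sum_S2^{|S|}\Pack_S(N_S).\ }
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For two senders, the hypothesis \eqref{eq:sen} gives
$\Pack_S(N_S)\le3\epsilon/2$. The error is then at most $24\epsilon$, in place
of $49\sqrt\epsilon$. Any error exponent derived from the earlier bound is
therefore at least doubled.
\item The decoder is the quadratically weighted measurement studied by Tyson
\cite{Tys}. The error of the pretty good measurement is at most twice the
optimal error \cite{BK}. So the pretty good measurement of the untilted output
states obeys the same bound, with an extra factor of two.
\end{enumerate}
\end{remark}

\subsubsection{The Private Capacity Region}

\begin{theorem}\label{thm:main}
For every control state \eqref{eq:control} and all positive integers $M_i$ and
$L_i$, there is an $(M_1,\dots,M_k)$ code for $\mathfrak C$ with
\[
\boxed{\begin{aligned}
\err&\le6\sum\nolimits_S2^{|S|}\,\Pack_S(M_SL_S),\\
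\leak_P^2&\le6\sum\nolimits_S2^{|S|}\,\Cov_S(L_S),\\
\leak_1&\le3\sum\nolimits_S2^{|S|}\,\Cov'_S(L_S).
\end{aligned}}
\]
\end{theorem}

To state this as a rate region, let $\mathcal P(\epsilon,\delta)$ be the set of
tuples $(M_1,\dots,M_k)$ that admit a code with $\err\le\epsilon$ and
$\leak_P\le\delta$. Let $\mathcal R(\epsilon,\delta;u,v)$ be the set of tuples
for which some control state and some positive integers $L_i$ satisfy
\[
\log M_S+\log L_S\le I_H^\epsilon(X_S:CX_{S^c})-u,\qquad
\log L_S\ge I_{\max}^\delta(X_S:E)+v\qquad\text{for all }S.
\]

\begin{corollary}\label{cor:region}
For $0<\epsilon,\delta<1/2$,
\[
\mathcal R\big(\epsilon,\delta;\log\tfrac1\epsilon,2\log\tfrac1\delta\big)
\subseteq\mathcal P\big(12\kappa\,\epsilon,\sqrt{24\kappa}\,\delta\big)
\qquad\text{and}\qquad
\mathcal P(\epsilon,\delta)\subseteq\mathcal R(\epsilon,2\delta;0,0).
\]
\end{corollary}

For two senders $\kappa=8$, which gives $\err\le96\epsilon$,
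$\leak_P\le14\delta$ and $\leak_1\le28\delta$. The outer bound is the usual
one-shot converse argument (compare \cite{RSW}). It shows that the inner bound
has the right order in both smoothing parameters.

\subsection{Extension to the Asymptotic IID Regime}

For message rates $R_i\ge0$ and randomisation rates $r_i\ge0$, put
\[
e_{\rm dec}=\min_S\max_{0\le s\le1}\big(\Phi_S(s)-s(R_S+r_S)\big),\qquad
e_{\rm sec}=\min_S\sup_{0<s\le1}s\big(r_S-\tilde I_{1+s}(X_S:E)\big).
\]

\begin{theorem}\label{thm:iid}
For every control state and every $n\ge1$, there is a code for
$\mathfrak C^{\otimes n}$ with $M_i=\lceil2^{nR_i}\rceil$ and
\[
\err\le6\cdot9^k\,2^{-ne_{\rm dec}},\qquad
\leak_P^2\le6\cdot3^k\,2^{-ne_{\rm sec}}.
\]
Both exponents are positive if $I(X_S:E)<r_S<I(X_S:CX_{S^c})-R_S$ for all $S$.
For $k=2$, such $r_1,r_2$ exist at every point of \eqref{eq:pentagon}.
\end{theorem}

The prefactors depend neither on $n$ nor on any dimension. When Charlie's
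states commute, $e_{\rm dec}$ is the classical random coding exponent of
\cite{SW,Gal} at the rates $R_i+r_i$.

\begin{remark}
The exponent $e_{\rm dec}$ cannot be improved for all channels. Let the inputs
be classical elements of a finite group with a unitary representation $U$. Let
$\rho_x^C=U_{x_1\cdots x_k}\,\tau\,U_{x_1\cdots x_k}^\dagger$ for a fixed state
$\tau$, let $E$ be trivial, and take $r_i=0$. For uniform inputs, every
$\Phi_S$ equals the Gallager function $\Phi$ of the single sender channel
$g\mapsto U_g\tau U_g^\dagger$ with uniform input. That input is optimal, by
covariance and the convexity of $\Tr[(\cdot)^{1+s}]$. Hence
$e_{\rm dec}=\max_{0\le s\le1}(\Phi(s)-sR)$, where $R=R_{[k]}$.

Every MAC code is also a code of rate $R$ for the single sender channel.
Dalai's sphere packing bound \cite{Dal} limits its exponent to
$\sup_{s\ge0}(\Phi(s)-sR')$, for every $R'<R$. So $e_{\rm dec}$ is the exact
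optimal exponent on every open interval of sum rates on which this supremum is
attained at some $s\le1$.
\end{remark}

We do not claim that the exponents are optimal for every channel. Also,
because of the constant factors, our bounds do not determine the exact second
order rates at a fixed error.

\subsection{A Generalisation}

We may add a time sharing variable $Q$, so that the inputs have distribution
$p(q)\prod_ip_i(x_i|q)$. In the definition of $\Phi_S$, let the outer average
run over $(q,x_{S^c})$ and let the inner one use $p(x_S|q)$. In the definitions
of $I_H^\epsilon$, $\tilde I_{1+s}$ and $h_\gamma$, replace $\rho^{AB}$ by
$\rho^{QAB}$, and replace $\sigma$ by
$\sum_qp(q)\ket q\bra q\otimes\rho_q^A\otimes\rho_q^B$.

\begin{theorem}\label{thm:Q}
Theorem~\ref{thm:main} holds with these conditional quantities and the same
constants.
\end{theorem}

\section{Proofs of Important Lemmas}

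The packing and covering proofs share two lemmas. The first provides the
witness.

\begin{lemma}\label{lem:witness}
For all $G,D\ge0$ there is a Hermitian operator $W$ such that
\[
\norm W\le1,\qquad\Tr[W(G-D)]=b(G,D),\qquad\Tr[DW^2]\le b(G,D).
\]
\end{lemma}

\begin{proof}
Take the POVM of Fact~\ref{fact:FC}, and put $g_j=\Tr[\Pi_jG]$ and
$d_j=\Tr[\Pi_jD]$. Then $b(G,D)=\sum_j(\sqrt{g_j}-\sqrt{d_j})^2$. Let
\[
w_j=\frac{\sqrt{g_j}-\sqrt{d_j}}{\sqrt{g_j}+\sqrt{d_j}}\in[-1,1],\qquad
W=\sum_jw_j\Pi_j,
\]
with $w_j=0$ if $g_j=d_j=0$. Then $\norm W\le1$. The second claim follows from
$w_j(g_j-d_j)=(\sqrt{g_j}-\sqrt{d_j})^2$. Expanding
$\sum_j(w_j\one-W)\Pi_j(w_j\one-W)\ge0$ gives $W^2\le\sum_jw_j^2\Pi_j$. The
third claim now follows from $w_j^2d_j\le(\sqrt{g_j}-\sqrt{d_j})^2$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $D,K\ge0$ and $0\le\Omega\le c\one$, where $c\ge1$. Let $0<s\le1$,
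$a=\frac{s}{2(1+s)}$ and $\lambda>0$. Then
\[
\Tr[\Omega\,D^aKD^a]\le c\,\lambda^s\Tr[K^{1+s}]+\frac{\Tr[D\Omega^2]}{2\lambda}.
\]
\end{lemma}

\begin{proof}
The exponent conjugate to $1+s$ is $q=(1+s)/s\ge2$, and $aq=1/2$. By
Fact~\ref{fact:ALT},
\[
\norm{D^a\Omega D^a}_q^q\le\Tr[D\Omega^q]\le c^{q-2}\Tr[D\Omega^2].
\]
Since $(q-2)/q=(1-s)/(1+s)$, H\"older's inequality gives
\[
\Tr[\Omega\,D^aKD^a]\le\norm K_{1+s}\norm{D^a\Omega D^a}_q
\le\big(c^{1-s}\lambda^s\Tr[K^{1+s}]\big)^{\frac1{1+s}}
\big(\lambda^{-1}\Tr[D\Omega^2]\big)^{\frac s{1+s}}.
\]
Now apply the weighted arithmetic--geometric mean inequality, and use
$\frac{c^{1-s}}{1+s}\le c$ and $\frac s{1+s}\le\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Write $\rho=\rho^E$ and $\rho_x=\rho_x^E$. For now, let $W$ be any Hermitian
operator on $E$ that depends on the samples and has $\norm W\le1$.

\medskip\noindent\textbf{Averaging the witness.}
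Put $f(x)=\frac1L\sum_l\E[W\mid X(l)=x]$. Then $\norm{f(x)}\le1$, and every
operator valued function $g$ satisfies
\begin{equation}\label{eq:adjoint}
\frac1L\sum_l\E\Tr[W\,g(X(l))]=\E_{x\sim p}\Tr[f(x)g(x)].
\end{equation}
Let $\E_i$ denote the average over $x_i\sim p_i$. For $S\subseteq[k]$,
including $S=\emptyset$, define
\[
f_S=\prod_{i\in S}(\id-\E_i)\prod_{i\notin S}\E_i\,f .
\]
These functions sum to $f$. Each $f_S$ is Hermitian, depends only on $x_S$,
has mean zero in each $x_i$ with $i\in S$, and has norm at most $2^{|S|}$.
Taking $g(x)=\rho_x-\rho$ in \eqref{eq:adjoint} gives
\begin{equation}\label{eq:coversplit}
\E\Tr[W(\hat\rho-\rho)]=\sum_{S\ne\emptyset}t_S,\qquad
t_S=\E_{x_S}\Tr[f_S(x_S)\rho_{x_S}].
\end{equation}

\noindent\textbf{The second moments add up.}
Put $\beta_S=L_S\,\E_{x_S}\Tr[\rho f_S(x_S)^2]$. We claim that
\begin{equation}\label{eq:bessel}
\sum_{S\ne\emptyset}\beta_S\le\E\Tr[\rho W^2].
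\end{equation}
On random Hermitian operators, the form
$\langle A,B\rangle=\operatorname{Re}\E\Tr[\rho AB]$ is symmetric and positive
semidefinite. Let $Z=\sum_{S\ne\emptyset}\sum_{l_S}f_S(X_S(l_S))$. Given two
different summands, some sample $X_i(l_i)$ occurs in exactly one of them.
Averaging over that sample shows that the two are orthogonal. Hence
$\langle Z,Z\rangle=\sum_S\beta_S$.

For the same reason, $\E_x[f_T(x)f_S(x)]=0$ when $T\ne S$. So
\eqref{eq:adjoint} with $g=f_S\,\rho$ gives
\[
\sum_{l_S}\langle W,f_S(X_S(l_S))\rangle
=L_S\operatorname{Re}\E_x\Tr[f(x)f_S(x_S)\rho]=\beta_S .
\]
Therefore $0\le\langle W-Z,W-Z\rangle=\langle W,W\rangle-\sum_S\beta_S$, which
is \eqref{eq:bessel}.

\medskip\noindent\textbf{Estimating one term.}
Fix $S$. Let $c=2^{|S|}$, $\sigma=\rho^{X_S}\otimes\rho^E$ and
$\Omega=\sum_{x_S}\ket{x_S}\bra{x_S}\otimes f_S(x_S)_+$. Then
\[
0\le\Omega\le c\one,\qquad t_S\le\Tr[\Omega\rho^{X_SE}],\qquad
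\Tr[\sigma\Omega^2]\le\beta_S/L_S .
\]
The support of $\rho^{X_SE}$ lies in that of $\sigma$. So
Lemma~\ref{lem:holder} with $D=\sigma$,
$K=\sigma^{-a}\rho^{X_SE}\sigma^{-a}$ and $\lambda=1/L_S$ gives
\begin{equation}\label{eq:coverR}
t_S\le c\,L_S^{-s}2^{s\tilde I_{1+s}(X_S:E)}+\beta_S/2 .
\end{equation}
Next, for $\theta>0$ let $\Omega_\theta=(\Omega-\theta\one)_+$. Comparing
eigenvalues, we have $\Omega\le\theta\one+\Omega_\theta$,
$0\le\Omega_\theta\le c\one$ and $\Omega_\theta\le\Omega^2/(4\theta)$. Thus
\[
t_S\le\theta+\Tr[\Omega_\theta(\rho^{X_SE}-\gamma\sigma)]+\gamma\Tr[\Omega_\theta\sigma]
\le\theta+c\,h_\gamma(X_S:E)+\frac{\gamma\beta_S}{4\theta L_S}.
\]
Taking the infimum over $\theta$ yields
\begin{equation}\label{eq:coverH}
t_S\le c\,h_\gamma(X_S:E)+\sqrt{\gamma\beta_S/L_S}.
\end{equation}

\noindent\textbf{Choosing the witness.}
First take $W$ from Lemma~\ref{lem:witness}, with $G=\hat\rho$ and $D=\rho$.
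Put $\beta=\E\,b(\hat\rho,\rho)$. By \eqref{eq:coversplit} and
\eqref{eq:bessel}, we have $\beta=\sum_St_S$ and $\sum_S\beta_S\le\beta$. The
square root in \eqref{eq:coverH} is at most $\gamma/(2L_S)+\beta_S/2$. Together
with \eqref{eq:coverR}, this gives $t_S\le2^{|S|}\Cov_S(L_S)+\beta_S/2$. Summing
over $S$ gives $\beta\le\sum_S2^{|S|}\Cov_S(L_S)+\beta/2$, which is the first
claim.

For the second claim take $W=\operatorname{sign}(\hat\rho-\rho)$. Then
$\sum_St_S=\E\norm{\hat\rho-\rho}_1$, and $\beta_S\le1$ by \eqref{eq:bessel}.
It remains to sum \eqref{eq:coverH} over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
In this proof $\rho_x$ means $\rho_x^C$. The sum $\sum_m\Lambda_m$ is the
projector onto the support of $\Gamma$, so it is at most $\one$.

\medskip\noindent\textbf{From the error to the Gram matrix.}
On $\mathbb C^N\otimes C$, define
\[
G=\sum_{m,m'}\ket m\bra{m'}\otimes\sqrt{\rho_m}\sqrt{\rho_{m'}},\qquad
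D=\sum_m\ket m\bra m\otimes\rho_m .
\]
Both have trace $N$. With $\Psi=\sum_m\bra m\otimes\sqrt{\rho_m}$ we have
$G=\Psi^\dagger\Psi$ and $\Psi D\Psi^\dagger=\Gamma^2$. Hence
$F(G,D)=\lVert\Psi\sqrt D\rVert_1=\Tr\Gamma$.

Put $Y_m=\rho_m\Gamma^{-1}$, so that $\Lambda_m=Y_m^\dagger Y_m$. From
$(\one-Y_m)^\dagger(\one-Y_m)\ge0$ we get
$\one-\Lambda_m\le2\cdot\one-Y_m-Y_m^\dagger$. Therefore
\begin{equation}\label{eq:tyson}
\sum_m\Tr[\rho_m(\one-\Lambda_m)]\le2N-2\sum_m\Tr[\rho_m^2\Gamma^{-1}]
=2N-2\Tr\Gamma=b(G,D).
\end{equation}
The bound by $2N-2\Tr\Gamma$ is Tyson's \cite{Tys}, and Gram matrices were used
for pure state channels in \cite{BH}. By \eqref{eq:tyson}, it suffices to bound
$\beta=\frac1N\E\,b(G,D)$.

\medskip\noindent\textbf{Splitting by error patterns.}
For each codebook take $W=\sum_{m,m'}\ket m\bra{m'}\otimes W_{mm'}$ from
Lemma~\ref{lem:witness}. Write $m\sim_Sm'$ if $\{i:m_i\ne m_i'\}=S$. Let $W_S$
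keep the blocks of $W$ with $m\sim_Sm'$ and set the others to zero. If
$\mathcal D_i$ is the pinching that deletes all blocks with $m_i\ne m_i'$, then
\[
W_S=\prod_{i\in S}(\id-\mathcal D_i)\prod_{i\notin S}\mathcal D_i\,(W).
\]
Pinchings preserve Hermiticity and do not increase the operator norm. So $W_S$
is Hermitian and $\norm{W_S}\le2^{|S|}$. Define
\[
t_S=\frac1N\E\Tr[W_SG],\qquad
\beta_S=\frac1N\E\sum_{m\sim_Sm'}\norm{\sqrt{\rho_m}\,W_{mm'}}_2^2,
\]
where the sum is over ordered pairs. The matrix $G-D$ consists of the off
diagonal blocks of $G$, and
$\Tr[DW^2]=\sum_{m,m'}\lVert\sqrt{\rho_m}\,W_{mm'}\rVert_2^2$. So
Lemma~\ref{lem:witness} gives
\begin{equation}\label{eq:packsplit}
\beta=\sum_St_S,\qquad\sum_S\beta_S\le\beta .
\end{equation}
We will show that, for every $S$,
\begin{equation}\label{eq:goal}
t_S\le2^{|S|}\Pack_S(N_S)+\beta_S/2 .
\end{equation}
Summing this and using \eqref{eq:packsplit} gives
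$\beta\le\sum_S2^{|S|}\Pack_S(N_S)+\beta/2$, which proves the theorem.

\medskip\noindent\textbf{Averaging the witness.}
Fix $S$ and put $c=2^{|S|}$. Write $x=(y,z)$, with $y=x_S$ and $z=x_{S^c}$. Let
$\mathcal X=\prod_i\mathcal X_i$, and consider the random linear map
\[
J=\sum_mp(X(m))^{-1/2}\ket m\bra{X(m)}\otimes\one\ :\
\mathbb C^{\mathcal X}\otimes C\to\mathbb C^N\otimes C .
\]
Each $X(m)$ has distribution $p$, so $\E[J^\dagger J]=N\one$. For every
codebook, $-cJ^\dagger J\le J^\dagger W_SJ\le cJ^\dagger J$. Hence the
Hermitian operator $H=\frac1N\E[J^\dagger W_SJ]$ has $\norm H\le c$. Its blocks
are
\begin{equation}\label{eq:blocks}
H_{xx'}=\frac1{N\sqrt{p(x)p(x')}}\sum_{m\sim_Sm'}
\E\big[\chi^{xx'}_{mm'}\,W_{mm'}\big],
\end{equation}
where $\chi^{xx'}_{mm'}$ is the indicator of the event that $X(m)=x$ and
$X(m')=x'$. If $m\sim_Sm'$, then $X(m)$ and $X(m')$ agree outside $S$. So $H$ is
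block diagonal in $z$, say $H=\bigoplus_zH_z$. Define
\[
V_z=\sum_y\sqrt{p(y)}\,\ket y\otimes\sqrt{\rho_{yz}},\qquad
D_z=\sum_y\ket y\bra y\otimes\rho_{yz}.
\]
Note that $V_z^\dagger V_z=\sum_yp(y)\rho_{yz}=\rho_z$. Sorting the terms of
$t_S$ by the values of $X(m)$ and $X(m')$, we get
\begin{equation}\label{eq:first}
t_S=\sum_{x,x'}\sqrt{p(x)p(x')}\,\Tr\big[\sqrt{\rho_x}\,H_{xx'}\sqrt{\rho_{x'}}\big]
=\sum_zp(z)\Tr[V_z^\dagger H_zV_z].
\end{equation}

We next bound the second moment of $H$. Let $x=(y,z)$ and $x'=(y',z)$. There
are at most $NN_S$ ordered pairs $m\sim_Sm'$. For each of them, independence of
the codewords gives $\E\chi^{xx'}_{mm'}=p(y)p(y')p(z)$. Apply the
Cauchy--Schwarz inequality to the sum and the expectation in \eqref{eq:blocks}
together. This gives
\[
\norm{\sqrt{\rho_x}\,H_{xx'}}_2^2\le
\frac{NN_S\,p(y)p(y')p(z)}{N^2\,p(x)p(x')}
\sum_{m\sim_Sm'}\E\Big[\chi^{xx'}_{mm'}\norm{\sqrt{\rho_m}\,W_{mm'}}_2^2\Big].
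\]
The prefactor equals $N_S/(Np(z))$. Multiplying by $p(z)$ and summing over
$y,y',z$, we obtain
\begin{equation}\label{eq:second}
\sum_zp(z)\Tr[D_zH_z^2]\le N_S\,\beta_S .
\end{equation}

Finally put $\Omega_z=(H_z)_+$, $u_z=\Tr[V_z^\dagger\Omega_zV_z]$ and
$v_z=\Tr[D_z\Omega_z^2]$. Since $H_z\le\Omega_z$ and $\Omega_z^2\le H_z^2$,
equations \eqref{eq:first} and \eqref{eq:second} imply
\begin{equation}\label{eq:reduced}
0\le\Omega_z\le c\one,\qquad t_S\le\sum_zp(z)u_z,\qquad
\sum_zp(z)v_z\le N_S\beta_S .
\end{equation}
The operators $\Omega_z$ no longer depend on the codebook. We now bound $u_z$
in two ways.

\medskip\noindent\textbf{The Gallager estimate.}
Let $0<s\le1$ and $a=\frac s{2(1+s)}$, and put
$\tilde V_z=\sum_y\sqrt{p(y)}\ket y\otimes\rho_{yz}^{1/(2+2s)}$. Then
$V_z=D_z^a\tilde V_z$. The operator $K=\tilde V_z\tilde V_z^\dagger$ has the same
nonzero eigenvalues as
$\tilde V_z^\dagger\tilde V_z=\sum_yp(y)\rho_{yz}^{1/(1+s)}$. So
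Lemma~\ref{lem:holder} with $\lambda=N_S$ gives
\[
u_z=\Tr[\Omega_zD_z^aKD_z^a]\le
c\,N_S^s\Tr\Big[\Big(\sum_yp(y)\rho_{yz}^{\frac1{1+s}}\Big)^{1+s}\Big]+\frac{v_z}{2N_S}.
\]
Averaging over $z$ and using \eqref{eq:reduced}, we get
\begin{equation}\label{eq:packR}
t_S\le c\,N_S^s2^{-\Phi_S(s)}+\beta_S/2 .
\end{equation}

\noindent\textbf{The hypothesis testing estimate.}
Take an optimal test for $I_H^\epsilon(X_S:CX_{S^c})$. Both hypotheses are
classical on $X_1\cdots X_k$, so we may assume that the test is
$\sum_x\ket x\bra x\otimes T_x$ with $0\le T_x\le\one$. Put
\[
\epsilon_z=\sum_yp(y)\Tr[\rho_{yz}(\one-T_{yz})],\qquad
\eta_z=\sum_yp(y)\Tr[\rho_zT_{yz}].
\]
Then $\sum_zp(z)\epsilon_z\le\epsilon$ and
$\sum_zp(z)\eta_z=2^{-I_H^\epsilon(X_S:CX_{S^c})}$. Decompose
$V_z=A+\sqrt{D_z}\,B$, where
\[
A=\sum_y\sqrt{p(y)}\ket y\otimes\sqrt{\rho_{yz}}\,(\one-T_{yz}),\qquad
B=\sum_y\sqrt{p(y)}\ket y\otimes T_{yz}.
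\]
Using $(\one-T_x)^2\le\one-T_x$, $\Omega_z^2\le c\,\Omega_z$ and $T_x^2\le T_x$
in turn, we have
\[
\norm A_2^2\le\epsilon_z,\qquad\norm{\Omega_zV_z}_2^2\le c\,u_z,\qquad
\lVert V_zB^\dagger\rVert_2^2=\sum_yp(y)\Tr[\rho_zT_{yz}^2]\le\eta_z .
\]
By the Cauchy--Schwarz inequality,
\[
u_z=\Tr[A^\dagger\,\Omega_zV_z]+\Tr\big[V_zB^\dagger\sqrt{D_z}\,\Omega_z\big]
\le\sqrt{c\,\epsilon_zu_z}+\sqrt{\eta_zv_z}.
\]
The first square root is at most $(c\epsilon_z+u_z)/2$. Hence
\[
u_z\le c\,\epsilon_z+2\sqrt{\eta_zv_z}\le c\,\epsilon_z+2N_S\eta_z+\frac{v_z}{2N_S}.
\]
Averaging over $z$, and using \eqref{eq:reduced} and $c\ge2$, we get
\begin{equation}\label{eq:packH}
t_S\le c\big(\epsilon+N_S2^{-I_H^\epsilon(X_S:CX_{S^c})}\big)+\beta_S/2 .
\end{equation}
Neither $t_S$ nor $\beta_S$ depends on $s$ or $\epsilon$. So \eqref{eq:packR}
and \eqref{eq:packH} together prove \eqref{eq:goal}.
\end{proof}

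\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw independent symbols $X_i(m_i,l_i)\sim p_i$, for $m_i\in[M_i]$ and
$l_i\in[L_i]$. Sender $i$ encodes $m_i$ as
$L_i^{-1}\sum_{l_i}\alpha_{i,X_i(m_i,l_i)}$. Charlie applies the measurement of
Theorem~\ref{thm:pack} with $N_i=M_iL_i$, completed arbitrarily to a POVM, and
discards the indices $l_i$. Then
\[
\E\,\err\le2\sum_S2^{|S|}\Pack_S(M_SL_S).
\]
For each message tuple $m$, Eve's state $\omega_m^E$ has the distribution of
$\hat\rho$ in Lemma~\ref{lem:cover}. Fidelity and trace norm are additive over
direct sums. So, with $M=\prod_iM_i$ and the choice $\tau=\rho^E$,
\[
\leak_P^2\le\frac1M\sum_mb(\omega_m^E,\rho^E),\qquad
\leak_1\le\frac1M\sum_m\norm{\omega_m^E-\rho^E}_1 .
\]
Lemma~\ref{lem:cover} bounds the expectations of the right hand sides.

Divide each of $\err$, $\leak_P^2$ and $\leak_1$ by its expectation, omitting
any that vanishes identically. The sum of the quotients has expectation at most
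three. Hence, for some codebook, each of the three quantities is at most three
times its expectation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:region}]
\textbf{Inner bound.} The first constraint gives $\Pack_S(M_SL_S)\le2\epsilon$.
Let $\lambda=I_{\max}^\delta(X_S:E)$ be attained by $\rho'$. By Uhlmann's
theorem, $\rho^{X_SE}$ and $\rho'$ have purifications $\ket\psi$ and
$\ket{\psi'}$ with inner product $F=F(\rho^{X_SE},\rho')$. The vector
$\ket\xi=\ket\psi-F\ket{\psi'}$ has squared norm at most $1-F^2\le\delta^2$,
and
\[
\ket\psi\bra\psi\le2\ket{\psi'}\bra{\psi'}+2\ket\xi\bra\xi .
\]
Tracing out the purifying system shows that $h_\gamma(X_S:E)\le2\delta^2$ for
$\gamma=2^{\lambda+1}$. The second constraint gives $\gamma/L_S\le2\delta^2$.
So $\Cov_S(L_S)\le4\delta^2$, and Theorem~\ref{thm:main} gives the first
inclusion.

\medskip\noindent\textbf{Outer bound.} Given a code, use its own messages and
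encodings as the control state, and take $L_i=1$. If $\{\Lambda_m\}$ is the
decoder, the test $\sum_m\ket m\bra m\otimes\Lambda_m$ accepts
$\rho^{X_1\cdots X_kC}$ with probability at least $1-\epsilon$. It accepts
$\rho^{X_S}\otimes\rho^{X_{S^c}C}$ with probability
\[
\frac1M\sum_{m_{S^c}}\sum_{m_S}\Tr[\Lambda_m\rho^C_{m_{S^c}}]\le\frac1{M_S}.
\]
Hence $\log M_S\le I_H^\epsilon(X_S:CX_{S^c})$. By monotonicity of $P$, some
state $\tau$ satisfies both $P(\rho^{X_SE},\rho^{X_S}\otimes\tau)\le\delta$ and
$P(\rho^E,\tau)\le\delta$. The triangle inequality gives
$P(\rho^{X_SE},\rho^{X_S}\otimes\rho^E)\le2\delta$. Therefore
$I_{\max}^{2\delta}(X_S:E)\le0=\log L_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Apply Theorem~\ref{thm:main} to the $n$th tensor power of the control state,
with $L_i=\lceil2^{nr_i}\rceil$. Both $\Phi_S$ and $\tilde I_{1+s}$ are
additive. Moreover $M_SL_S\le4^{|S|}2^{n(R_S+r_S)}$ and $L_S\ge2^{nr_S}$. The
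two bounds follow from $\sum_S8^{|S|}\le9^k$ and $\sum_S2^{|S|}\le3^k$.

The single sender Gallager function vanishes at $s=0$, and its derivative
there is the Holevo information \cite{Hol}. Applying this for each $x_{S^c}$
gives $\Phi_S(0)=0$ and $\Phi_S'(0)=I(X_S:C|X_{S^c})=I(X_S:CX_{S^c})$. Also
$\tilde I_{1+s}(X_S:E)\to I(X_S:E)$ as $s\to0$. Under the stated conditions, a
small $s>0$ therefore makes both exponents positive.

Now let $k=2$, and write $u_S=I(X_S:CX_{S^c})$ and $w_S=I(X_S:E)$. At a point
of \eqref{eq:pentagon}, the intervals $(w_i,u_i-R_i)$ are nonempty. As $r_1$
and $r_2$ range over them, $r_1+r_2$ fills the interval
$(w_1+w_2,\ u_1+u_2-R_1-R_2)$. Since $X_1$ and $X_2$ are independent, the chain
rule and data processing give $w_1+w_2\le w_{12}$ and $u_{12}\le u_1+u_2$. So
this interval contains $(w_{12},\ u_{12}-R_1-R_2)$, which is nonempty by the
last inequality of \eqref{eq:pentagon}.
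\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Draw $q\sim p(q)$ as part of the random code, and then draw the codebooks from
$p_i(\cdot|q)$. For each $S$, fix the parameters $s$ and $\gamma$, and fix a
test that is classical on $QX_1\cdots X_k$. The conditional versions of
$2^{-\Phi_S(s)}$, $2^{s\tilde I_{1+s}}$ and $h_\gamma$ are the averages over $q$
of the corresponding quantities for fixed $q$. The same is true of the two
error probabilities of the test.

Apply Theorem~\ref{thm:pack} and Lemma~\ref{lem:cover} for each $q$, with
$\tau=\rho_q^E$, and average over $q$. This gives the three bounds on
expectations used in the proof of Theorem~\ref{thm:main}, now with conditional
quantities. The last step of that proof fixes $q$ together with the codebooks.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ara} H.~Araki. On an inequality of Lieb and Thirring.
\emph{Lett. Math. Phys.} 19, 1990.

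\bibitem{BK} H.~Barnum and E.~Knill. Reversing quantum dynamics with
near-optimal quantum and classical fidelity. \emph{J. Math. Phys.} 43, 2002.

\bibitem{BCG} M.~Berta, H.-C.~Cheng and L.~Gao. Quantum broadcast channel
simulation via multipartite convex splitting. arXiv:2304.12056.

\bibitem{BH} M.~V.~Burnashev and A.~S.~Holevo. On the reliability function for
a quantum communication channel. \emph{Probl. Inf. Transm.} 34, 1998.

\bibitem{CWY} N.~Cai, A.~Winter and R.~W.~Yeung. Quantum privacy and quantum
wiretap channels. \emph{Probl. Inf. Transm.} 40, 2004.

\bibitem{CNS} S.~Chakraborty, A.~Nema and P.~Sen. One-shot inner bounds for
sending private classical information over a quantum MAC. arXiv preprint, May
2021.

\bibitem{CKV} Y.~Chen, O.~O.~Koyluoglu and A.~J.~H.~Vinck. Collective secrecy
over the $K$-transmitter multiple access channel. \emph{IEEE Trans. Inf.
Forensics Security} 13, 2018.

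\bibitem{Che} H.-C.~Cheng. Simple and tighter derivation of achievability for
classical communication over quantum channels. \emph{PRX Quantum} 4, 040330,
2023.

\bibitem{CG} H.-C.~Cheng and L.~Gao. Tight one-shot analysis for convex
splitting with applications in quantum information theory. arXiv:2304.12055.

\bibitem{CL25} H.-C.~Cheng and P.-C.~Liu. Error exponents for quantum packing
problems via an operator layer cake theorem. arXiv:2507.06232.

\bibitem{CL26} H.-C.~Cheng and P.-C.~Liu. Multiple quantum hypothesis testing:
one-shot pairwise bounds and sharp asymptotics. arXiv:2606.06246.

\bibitem{Chou} R.~A.~Chou. Private classical communication over quantum
multiple-access channels. arXiv:2201.11899.

\bibitem{Col} B.~Collins. The failure of simultaneous quantum typicality.
arXiv:2609.25726.

\bibitem{CW} P.~Colomer and A.~Winter. Decoupling by local random unitaries
without simultaneous smoothing, and applications to multi-user quantum
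information tasks. arXiv:2304.12114.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner. Broadcast channels with confidential
messages. \emph{IEEE Trans. Inf. Theory} 24, 1978.

\bibitem{Dal} M.~Dalai. Lower bounds on the probability of error for classical
and classical-quantum channels. \emph{IEEE Trans. Inf. Theory} 59, 2013.

\bibitem{Dev} I.~Devetak. The private classical capacity and quantum capacity
of a quantum channel. \emph{IEEE Trans. Inf. Theory} 51, 2005.

\bibitem{FC} C.~A.~Fuchs and C.~M.~Caves. Mathematical techniques for quantum
communication theory. \emph{Open Syst. Inf. Dyn.} 3, 1995.

\bibitem{Gal} R.~G.~Gallager. A perspective on multiaccess channels.
\emph{IEEE Trans. Inf. Theory} 31, 1985.

\bibitem{HC} M.~Hayashi and N.~Cai. Exponent for classical-quantum multiple
access channel. arXiv:1701.02939.

\bibitem{Hoe} W.~Hoeffding. A class of statistics with asymptotically normal
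distribution. \emph{Ann. Math. Statist.} 19, 1948.

\bibitem{Hol} A.~S.~Holevo. Reliability function of general classical-quantum
channel. \emph{IEEE Trans. Inf. Theory} 46, 2000.

\bibitem{KN} T.~Kubo and H.~Nagaoka. Information-spectrum general formulas for
the capacity region of classical-quantum multiple access channels.
arXiv:2611.07462.

\bibitem{LY} K.~Li and D.~Yang. Reliability function of classical-quantum
channels. arXiv:2407.12403.

\bibitem{MSW} M.~Mosonyi, Z.~Szil\'agyi and M.~Weiner. On the error exponents
of binary state discrimination with composite hypotheses. \emph{IEEE Trans.
Inf. Theory} 68, 2022.

\bibitem{MDSFT} M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr and
M.~Tomamichel. On quantum R\'enyi entropies: a new generalization and some
properties. \emph{J. Math. Phys.} 54, 2013.

\bibitem{RSW} J.~Radhakrishnan, P.~Sen and N.~A.~Warsi. One-shot private
classical capacity of quantum wiretap channel: based on one-shot quantum
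covering lemma. arXiv:1703.01932.

\bibitem{Ren} J.~M.~Renes. Tight lower bound on the error exponent of
classical-quantum channels. arXiv:2407.11118.

\bibitem{Sen21} P.~Sen. Unions, intersections and a one-shot quantum joint
typicality lemma. \emph{S\=adhan\=a} 46, 2021.

\bibitem{Sen24} P.~Sen. Fully smooth one shot multipartite covering and
decoupling of quantum states via telescoping. arXiv:2410.17893.

\bibitem{SW} D.~Slepian and J.~K.~Wolf. A coding theorem for multiple access
channels with correlated sources. \emph{Bell Syst. Tech. J.} 52, 1973.

\bibitem{Tys} J.~Tyson. Two-sided estimates of minimum-error
distinguishability of mixed quantum states via generalized Holevo--Curlander
bounds. \emph{J. Math. Phys.} 50, 2009.

\bibitem{Wat} J.~Watrous. \emph{The Theory of Quantum Information}, Chapter 3.
Cambridge University Press, 2018.

\bibitem{Wil17} M.~M.~Wilde. Position-based coding and convex splitting for
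private communication over quantum channels. arXiv:1703.01733.

\bibitem{Wil26} M.~M.~Wilde. Quantum simultaneous decoding via pretty-good
measurements of tilted states. arXiv:2610.15955.

\bibitem{Wyn} A.~D.~Wyner. The wire-tap channel. \emph{Bell Syst. Tech. J.} 54,
1975.

\end{thebibliography}
\end{document}
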